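\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Semilinear fractional wave equations by pointwise estimates]
{On semilinear fractional wave equations without Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $\mathcal C^2$ and let $1<\alpha<2$. Kian and Yamamoto used Strichartz estimates to prove that the Dirichlet problem for $\partial_t^\alpha u+\mathcal Au=f_b(u)$ has a unique local weak solution, with an explicit time of existence. We give a short self-contained proof of their theorem. Its hypothesis on the power $b$ reads $0<b\mu<1$, where $t^{-\mu}$ is the singularity of the Duhamel kernel. One scalar convolution inequality then gives the solution, its time of existence and all three of its regularity properties, as bounds that are pointwise in time. The same argument allows rougher data and shows that small solutions are global.
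\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Throughout the paper, $\Omega$ is a bounded domain of class $\mathcal C^2$ in $\R^d$, $d=2,3$, and
\[
\mathcal Au=-\sum_{i,j=1}^d\partial_{x_i}\big(a_{ij}\,\partial_{x_j}u\big)+Vu.
\]
The matrix $(a_{ij})$ is real, symmetric and uniformly positive definite, with entries in $\mathcal C^1(\overline\Omega)$, and $0\leq V\in L^\kappa(\Omega)$ for some $\kappa>d$. Given $1<\alpha<2$ and $0<T<\infty$, we study the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t^\alpha u+\mathcal Au=f_b(u)&&\textrm{in }(0,T)\times\Omega,\\
&u=0&&\textrm{on }(0,T)\times\partial\Omega,\\
&u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1&&\textrm{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative, and the nonlinearity $f_b\in\mathcal C^1(\R)$ vanishes at $0$ and obeys $|f_b'(y)|\leq C|y|^{b-1}$, where $b>1$. Our aim is a simpler proof of the well-posedness theorem of Kian and Yamamoto \cite[Theorem 1.5]{KY} for this problem.

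\subsection{Motivations and known results}

Problem \eqref{eq} describes super-diffusion in the presence of a reaction. For its linear part see Podlubny \cite{P} and Sakamoto and Yamamoto \cite{SY}.

The proof in \cite{KY} has four stages. It solves the linear problem by eigenfunction series and the Laplace transform. It then derives Strichartz estimates, following the growth in $T$ of their constants. Next come two contractions, one for existence and one for uniqueness. Finally, the time derivative is constructed by truncating the Duhamel integral of each mode, passing to the limit in distributions and summing the modes.

Later works treat other classes of data. Alvarez, Gal, Keyantuo and Warma construct energy solutions for general selfadjoint operators, with $u_0\in D(A^{1/\alpha})$ in \cite{AGKW1} and $u_0\in D(A^\sigma)$, $\frac12\leq\sigma\leq\frac1\alpha$, in \cite{AGKW2}. In our setting this requires $u_0\in H^1_0(\Omega)$, which \cite{KY} does not in general. For the Dirichlet Laplacian and data in Lebesgue spaces, de Andrade and dos Santos \cite{AS} and Costa, Cuevas and de Andrade \cite{CCA} use the sectorial calculus on a scale of fractional power spaces over $L^q(\Omega)$. Global solutions for small data are obtained in \cite{CCA} and, for an equation with a memory term and bounded data, by Zhang \cite{Z}. We know of no proof of the full statement of \cite{KY} other than the original one.

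\subsection{Main results}

We write $\norm{\cdot}$ for the norm of $L^2(\Omega)$ and for the operator norm on that space, and $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$. Let $A$ be the Dirichlet realization of $\mathcal A$ in $L^2(\Omega)$. It is selfadjoint, with $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$ and $D(A^{1/2})=H^1_0(\Omega)$, and it has an orthonormal basis of eigenfunctions $\varphi_n$ with eigenvalues $\lambda_n\geq\lambda_1>0$. For $\beta\in\R$ and $t>0$ we define, by the spectral theorem,
\[
K_\beta(t)=t^{\beta-1}E_{\alpha,\beta}(-t^\alpha A),\qquad
E_{\alpha,\beta}(z)=\sum_{k=0}^\infty\frac{z^k}{\Gamma(\alpha k+\beta)}.
\]
The operators called $S_1,S_2,S_3$ in \cite{KY} are $K_1,K_2,K_\alpha$. With the notation $(K*g)(t)=\int_0^tK(t-\tau)g(\tau)\,d\tau$, the notion of solution of \cite[Definition 1.4]{KY} is the following.

\begin{defn}\label{def}
A weak solution of \eqref{eq} on $(0,T)$ is a function $u\in\mathcal C([0,T];L^2(\Omega))\cap L^b(0,T;L^{2b}(\Omega))$ such that
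\[
u=\mathcal Gu:=K_1u_0+K_2u_1+K_\alpha*f_b(u).
\]
\end{defn}

As in \cite{KY}, we assume from now on that
\begin{equation}\label{range}
\frac{d\alpha}{d\alpha+4(1-\alpha)}<b<\frac{d\alpha+4}{d\alpha+4(1-\alpha)},
\end{equation}
and we fix
\[
\gamma=\frac{d(b-1)}{4b},\quad q=2b,\quad s=\max\Big(0,\gamma-\frac1\alpha\Big),\quad
r=\min\Big(1-\frac1\alpha,\gamma\Big),\quad 1\leq\ell<\frac1{2-\alpha}.
\]
Put $\mu=1-\alpha(1-\gamma)$. Since $4b\mu=b\,(d\alpha+4(1-\alpha))-d\alpha$ and $d\alpha+4(1-\alpha)>0$, condition \eqref{range} is equivalent to
\begin{equation}\label{mu}
0<b\mu<1.
\end{equation}
In particular $r=1-\frac1\alpha<\gamma<1$ and $\mu=\alpha(\gamma-r)$, and the interval $(b,1/\mu)$ is not empty. Unless we say otherwise, constants depend only on $\Omega,\mathcal A,\alpha,b,f_b$.

\begin{thm}[Kian and Yamamoto]\label{tKY}
There is $\tilde C_0>0$ with the following property. Let $b<p<1/\mu$, $\delta\geq0$ and $T_0>0$. Given $u_0\in D(A^\gamma)$ and $u_1\in D(A^s)$, set $\mathcal N=\norm{u_0}_{H^{2\gamma}(\Omega)}+\norm{u_1}_{H^{2s}(\Omega)}$ and
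\begin{equation}\label{TKY}
T=\min\left[\Big(\tilde C_0(1+T_0)^{\frac\delta{b-1}}\mathcal N\Big)^{-\frac{p(b-1)}{p-b}},\,T_0\right],
\end{equation}
with $T=T_0$ if $\mathcal N=0$. Then \eqref{eq} has exactly one weak solution $u$ on $(0,T)$. It belongs to the three spaces below, and
\begin{equation}\label{estKY}
\norm{u}_{L^p(0,T;L^q(\Omega))}+\norm{u}_{\mathcal C([0,T];H^{2r}(\Omega))}
+\norm{u}_{W^{1,\ell}(0,T;L^2(\Omega))}\leq C\mathcal N,
\end{equation}
where $C$ depends also on $p$, $\ell$ and $T_0$.
\end{thm}

The statement in \cite{KY} is the case of a suitably chosen $p$ and a particular $\delta>0$, with uniqueness among the weak solutions that lie in $L^p(0,T;L^q(\Omega))$. We read Theorem \ref{tKY} off from the next result, in which $p,\ell,s,\delta$ and $T_0$ no longer appear. Let
\[
m(t)=\min(t,1).
\]

\begin{thm}\label{tP}
There are $c,C>0$ with the following property. Let $u_0\in D(A^r)$, $u_1\in L^2(\Omega)$ and $N=\norm{A^ru_0}+\norm{u_1}$. If
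\begin{equation}\label{small}
m(T)^{1-b\mu}N^{b-1}\leq c,
\end{equation}
then \eqref{eq} has exactly one weak solution $u$ on $(0,T)$. It belongs to $\mathcal C([0,T];D(A^r))\cap W^{1,1}(0,T;L^2(\Omega))$, and for a.e. $t\in(0,T)$
\begin{equation}\label{point}
\norm{u(t)}_q\leq CNm(t)^{-\mu},\qquad \norm{A^ru(t)}\leq CN,\qquad
\norm{\partial_tu(t)}\leq CNm(t)^{\alpha-2}.
\end{equation}
\end{thm}

Since $m\leq1$, the long time of existence in \cite[Corollary 1.6]{KY} is in fact infinite.

\begin{cor}\label{cor}
If $\tilde C_0\mathcal N\leq1$, the conclusions of Theorem \ref{tKY} hold with $T=T_0$, for every $T_0>0$.
\end{cor}

The simplification comes from measuring $u_0$ in $D(A^r)$ instead of $D(A^\gamma)$. In each of the three quantities in \eqref{point}, the free solution and the Duhamel kernel are then bounded near $t=0$ by the same power of $t$. A single computation therefore replaces the Strichartz estimates and the separate study of $\partial_tu$. The kernel is also integrable at infinity, so no constant in that computation depends on $T$. We use no result of \cite{KY}. Unlike \cite{AS,CCA}, we need no $L^q$ theory for $A$, no spaces of negative order and no singular Gronwall lemma.

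The tools themselves are classical. Contraction in a time-weighted supremum norm goes back to Fujita and Kato \cite{FK} and Weissler \cite{W}, and it is applied to fractional wave equations in \cite{CCA}. Lemma \ref{lML} is well known (see \cite[Theorem 1.6]{P} and \cite{SY,KY,AGKW1}), and we include the usual contour proof. Young's inequality, which \cite{KY} apply to the Duhamel term, is needed here only for uniqueness.

Besides Hankel's formula for $1/\Gamma$, we take for granted two standard facts on Sobolev spaces. They follow from the above description of $D(A)$ and $D(A^{1/2})$ by interpolation and the Sobolev embedding (see \cite[Chapter 1]{LM} and, for Lipschitz domains, \cite[Theorem 3.33 and Appendix B]{M}):
\begin{gather}
D(A^\sigma)\hookrightarrow H^{2\sigma}(\Omega)\ \textrm{ for }0\leq\sigma\leq1,\quad\textrm{hence}\quad D(A^\gamma)\hookrightarrow L^q(\Omega);\label{sob1}\\
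D(A^\rho)=H_0^{2\rho}(\Omega)\ \textrm{ with equivalent norms, for }0<\rho<\tfrac12,\ \rho\neq\tfrac14.\label{sob2}
\end{gather}

\subsection{Outline}

Section 2 contains the basic bound on $K_\beta$. Section 3 turns it into pointwise estimates for the linear equation. Theorems \ref{tP} and \ref{tKY} and Corollary \ref{cor} are proved in Section 4.

\section{The linear equation}

The operator $K_\beta(t)$ multiplies $\varphi_n$ by $\sum_{k\geq0}(-\lambda_n)^kt^{\alpha k+\beta-1}/\Gamma(\alpha k+\beta)$. Differentiating this series, or shifting its index and using $1/\Gamma(0)=1/\Gamma(-1)=0$, we find on each eigenfunction
\begin{equation}\label{id}
\partial_tK_\beta=K_{\beta-1},\qquad K_0=-AK_\alpha,\qquad K_{-1}=-AK_{\alpha-1}.
\end{equation}

\begin{lem}\label{lML}
For every $\beta\in\R$ there is $C=C(\alpha,\beta)$ such that
\begin{equation}\label{ML}
\norm{A^\sigma K_\beta(t)}\leq Ct^{\beta-1-\alpha\sigma},\qquad t>0,\quad 0\leq\sigma\leq1.
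\end{equation}
\end{lem}

\begin{proof}
Put $x=\lambda_nt^\alpha$. Since $x^\sigma\leq1+x$, it is enough to show that $|E_{\alpha,\beta}(-x)|\leq C/(1+x)$ for all $x\geq0$.

Fix $\omega\in(\frac\pi2,\frac\pi\alpha)$. Let $\Lambda$ be the contour formed by the rays $\{|z|\geq1,\ \arg z=\pm\omega\}$ and the arc $\{|z|=1,\ |\arg z|\leq\omega\}$, oriented upwards. For $z\in\Lambda$ we have $|\arg z^\alpha|\leq\alpha\omega<\pi$. Projecting on the bisector of the angle between $z^\alpha$ and $1$, we get
\[
|z^\alpha+x|\geq\cos(\alpha\omega/2)\,(1+x),\qquad x\geq0.
\]
As $e^z$ decays exponentially along $\Lambda$, the function
\[
F(x)=\frac1{2\pi i}\int_\Lambda\frac{e^zz^{\alpha-\beta}}{z^\alpha+x}\,dz
\]
is holomorphic near $[0,\infty)$ and satisfies $|F(x)|\leq C/(1+x)$ for $x\geq0$. For $0\leq x<1$, expand the integrand in powers of $x$. Hankel's formula $\frac1{2\pi i}\int_\Lambda e^zz^{-a}dz=1/\Gamma(a)$, $a\in\R$, gives $F(x)=E_{\alpha,\beta}(-x)$. By analyticity this holds for all $x\geq0$.
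\end{proof}

\section{Pointwise estimates}

\begin{lem}\label{lP}
Let $u_0,u_1,N$ be as in Theorem \ref{tP}, and let $g:(0,T)\to L^2(\Omega)$ be measurable with $\norm{g(t)}\leq G\,m(t)^{-b\mu}$ a.e. Then $u=K_1u_0+K_2u_1+K_\alpha*g$ belongs to $\mathcal C([0,T];D(A^r))\cap W^{1,1}(0,T;L^2(\Omega))$. For each of the pairs
\[
(L,\nu)=(A^\gamma,\mu),\quad(A^r,0),\quad(\partial_t,2-\alpha)
\]
and for a.e. $t\in(0,T)$ we have, with $C$ independent of $T$,
\begin{equation}\label{lin}
\norm{Lu(t)}\leq C\big(N+m(T)^{1-b\mu}G\big)\,m(t)^{-\nu}.
\end{equation}
\end{lem}

\begin{proof}
In all three cases $0\leq\nu<1$. Let $k_\nu(t)=\min(t^{-\nu},t^{-2})$.

\textbf{First step: the kernels.} We claim that
\begin{equation}\label{ker}
\norm{LK_1(t)A^{-r}}+\norm{LK_2(t)}\leq Cm(t)^{-\nu},\qquad
\norm{LK_\alpha(t)}\leq Ck_\nu(t),\qquad t>0.
\end{equation}
By \eqref{id} these operators are as follows, where $\sigma$ stands for $\gamma$ or $r$:
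\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|ccc}
L&\nu&LK_1A^{-r}&LK_2&LK_\alpha\\ \hline
A^\sigma&\alpha(\sigma-r)&A^{\sigma-r}K_1&A^\sigma K_2&A^\sigma K_\alpha=-A^{\sigma-1}K_0\\
\partial_t&2-\alpha&-A^{1/\alpha}K_\alpha&K_1&K_{\alpha-1}=-A^{-1}K_{-1}
\end{array}
\]
In both rows, \eqref{ML} bounds the three entries by $Ct^{-\nu}$, $Ct^{2-\alpha-\nu}$ and $Ct^{-\nu}$. This proves \eqref{ker} for $t\leq1$. For $t\geq1$, note that every entry has the form $\pm A^\theta K_\beta$ with $\theta\leq1$. Since $A\geq\lambda_1>0$, its norm is at most $C\norm{AK_\beta(t)}\leq Ct^{\beta-2}$. We have $\beta\leq2$ in the first two entries, and $\beta\leq0$ in the second form of the last one. The claim follows.

\textbf{Second step: the scalar inequality.} The functions $k_\nu$ and $m^{-b\mu}$ are nonincreasing. Splitting their convolution at $t/2$, we obtain
\begin{equation}\label{conv}
(k_\nu*m^{-b\mu})(t)\leq k_\nu(t/2)\int_0^tm^{-b\mu}\,d\tau+m(t/2)^{-b\mu}\int_0^tk_\nu\,d\tau
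\leq Cm(t)^{1-b\mu-\nu}.
\end{equation}
Indeed, for $t\leq1$ both terms are constant multiples of $t^{1-b\mu-\nu}$, by \eqref{mu}. For $t\geq1$ the first is at most $C/t$, and the second is bounded because $k_\nu\in L^1(0,\infty)$. By \eqref{ker} and \eqref{conv}, the integral in
\[
v_L=(LK_1)u_0+(LK_2)u_1+(LK_\alpha)*g
\]
converges absolutely, and $\norm{v_L(t)}$ is bounded by the right-hand side of \eqref{lin}.

\textbf{Third step: $v_L=Lu$, and continuity.} For $L=A^\sigma$ we have $v_L=Lu$ because $A^\sigma$ is closed. For $L=\partial_t$ we have $v_L\in L^1(0,T;L^2(\Omega))$ and $u(t)=u_0+\int_0^tv_L\,d\tau$. To see this, test against $\varphi_n$ and use \eqref{id}, Fubini's theorem and the values $K_1(0)=I$, $K_2(0)=K_\alpha(0)=0$.

Finally, $K_1$, $A^rK_2$ and $A^rK_\alpha$ are uniformly bounded by \eqref{ker} and continuous in $t\geq0$ on each $\varphi_n$. Hence they are strongly continuous, and the last one remains so when extended by zero to $t<0$. Since $g\in L^1(0,T;L^2(\Omega))$, dominated convergence shows that $A^ru$ is continuous on $[0,T]$.
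\end{proof}

\section{Local solutions of \eqref{eq}}

The mean value theorem and H\"older's inequality with $\frac12=\frac{b-1}q+\frac1q$ give
\begin{equation}\label{nl}
\norm{f_b(h_1)-f_b(h_2)}\leq C\big(\norm{h_1}_q+\norm{h_2}_q\big)^{b-1}\norm{h_1-h_2}_q,
\qquad h_1,h_2\in L^q(\Omega).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{tP}]
\textbf{Existence and regularity.} Let $W$ be the Banach space of measurable functions $u:(0,T)\to L^q(\Omega)$ such that
\[
\norm{u}_W=\operatorname*{ess\,sup}_{0<t<T}\,m(t)^\mu\norm{u(t)}_q<\infty.
\]
Apply \eqref{lin} with $L=A^\gamma$, first with $g=0$, then with zero data and $g=f_b(u)-f_b(v)$. In view of \eqref{sob1} and \eqref{nl}, there is $C_1$, independent of $T$, such that for $u,v\in W$
\[
\norm{\mathcal G0}_W\leq C_1N,\qquad
\norm{\mathcal Gu-\mathcal Gv}_W\leq C_1m(T)^{1-b\mu}\big(\norm{u}_W+\norm{v}_W\big)^{b-1}\norm{u-v}_W.
\]
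Define $c$ by $C_1(4C_1)^{b-1}c=\frac12$. Under \eqref{small}, the map $\mathcal G$ is $\frac12$-Lipschitz on the ball $\norm{u}_W\leq2C_1N$. It therefore maps this ball into itself and has a fixed point $u$ there.

Now $g=f_b(u)$ satisfies the hypothesis of Lemma \ref{lP} with $G=CN^b$, and $m(T)^{1-b\mu}G\leq CN$ by \eqref{small}. The lemma and \eqref{sob1} give \eqref{point} and the stated regularity of $u=\mathcal Gu$. Since $b\mu<1$, we also have $u\in L^b(0,T;L^q(\Omega))$, so $u$ is a weak solution.

\textbf{Uniqueness.} Let $u,v$ be any two weak solutions on $(0,T)$, and put
\[
y=\norm{u-v}_q\in L^b(0,T),\qquad a=\big(\norm{u}_q+\norm{v}_q\big)^{b-1}\in L^{\frac b{b-1}}(0,T).
\]
By \eqref{sob1}, \eqref{ker} and \eqref{nl}, we have $y\leq C\,t^{-\mu}*(ay)$ a.e. Suppose that $y=0$ a.e. on $(0,t_0)$, which is trivially true for $t_0=0$, and let $J=(t_0,t_0+\varepsilon)\cap(0,T)$. The inequalities of Young and H\"older yield
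\[
\norm{y}_{L^b(J)}\leq C\norm{t^{-\mu}}_{L^b(0,\varepsilon)}\norm{ay}_{L^1(J)}
\leq C\varepsilon^{\frac1b-\mu}\norm{a}_{L^{\frac b{b-1}}(0,T)}\norm{y}_{L^b(J)}.
\]
For a small $\varepsilon$ that does not depend on $t_0$, this forces $y=0$ a.e. on $J$. After finitely many steps, $u=v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tKY} and Corollary \ref{cor}]
Choose $\rho\neq\frac14$ with $r<\rho<\min(\gamma,\frac12)$. For $u_0\in D(A^\gamma)$, \eqref{sob2} gives
\[
\norm{A^ru_0}\leq C\norm{A^\rho u_0}\leq C\norm{u_0}_{H^{2\rho}(\Omega)}\leq C\norm{u_0}_{H^{2\gamma}(\Omega)}.
\]
Thus $N\leq C_2\mathcal N$ for some constant $C_2$. This includes the case $\gamma=\frac14$, where the norms of $D(A^\gamma)$ and $H^{2\gamma}(\Omega)$ are not equivalent.

Set $\tilde C_0=C_2\,c^{-1/(b-1)}$. Since $m\leq1$ and $1-b\mu>1-b/p>0$, we have
\[
m(T)^{1-b\mu}N^{b-1}\leq c\,m(T)^{1-\frac bp}\,(\tilde C_0\mathcal N)^{b-1}.
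\]
The right-hand side is at most $c$ if $T$ is given by \eqref{TKY}, and for every $T$ if $\tilde C_0\mathcal N\leq1$. In both cases Theorem \ref{tP} provides exactly one weak solution. Finally, $m^{-\mu}\in L^p(0,T_0)$ because $p\mu<1$, and $m^{\alpha-2}\in L^\ell(0,T_0)$ because $\ell(2-\alpha)<1$. Hence \eqref{estKY} follows from \eqref{point} and \eqref{sob1}.
\end{proof}

\end{document}
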